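\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Pic}{Pic}

\title[Counterexamples to the cascade conjecture]{Rational $\Q$-homology projective planes and\\ counterexamples to the cascade conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J26; Secondary 14J17, 14J50}
\keywords{$\Q$-homology projective plane, cascade, rational surface, Coble surface, numerically trivial involution.}

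\begin{document}

\begin{abstract}
We disprove Hwang's cascade conjecture, which predicts that every rational $\Q$-homology projective plane with ample canonical divisor can be reduced to a log del Pezzo surface by blowing down its minimal resolution one curve at a time. There are infinitely many counterexamples, and they can be taken to have only cyclic singularities. We also construct rational $\Q$-homology projective planes with ample canonical divisor such that every $(-1)$-curve on the minimal resolution meets the exceptional divisor at least three times.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A normal projective surface with quotient singularities is a \emph{$\Q$-homology projective plane} if its Betti numbers agree with those of $\PP^2$. The canonical divisor of such a surface is anti-ample, numerically trivial, or ample. All three cases occur among rational surfaces. The first one, that of log del Pezzo surfaces of Picard number one, has a well-developed structure theory. Much less is known in the third.

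Rational $\Q$-homology projective planes with ample canonical divisor were constructed by Keel and McKernan (\cite{KM}), Koll\'ar (\cite[Example 43]{Kol}), Hwang and Keum (\cite{HK}), and Alexeev and Liu (\cite{AL1}, \cite{AL2}). Hwang observed that these examples are all related to log del Pezzo surfaces in the following way.

\begin{definition}[{\cite[Definition 1.3]{H}}]\label{cascade}
A $\Q$-homology projective plane $S$ \emph{admits a cascade} if there is a sequence
$$S'_t \longrightarrow S'_{t-1} \longrightarrow \cdots \longrightarrow S'_0$$
of blow-downs, each contracting one $(-1)$-curve, such that every $S'_k$ is the minimal resolution of a $\Q$-homology projective plane $S_k$, where $S_t=S$ and $-K_{S_0}$ is ample.
\end{definition}

\begin{conjecture}[{Cascade conjecture, \cite[Conjecture 1.4]{H}}]\label{conj}
Every rational $\Q$-homology projective plane with ample canonical divisor admits a cascade.
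\end{conjecture}

The conjecture would reduce the study of these surfaces to that of log del Pezzo surfaces. It was proposed as an approach to Koll\'ar's algebraic Montgomery--Yang problem (\cite[Conjecture 30]{Kol}, \cite[Theorem 1.5]{H}). That problem has since been solved by Jo, Park, and Park (\cite{JPP}), while Conjecture \ref{conj}, as far as we know, has remained open. Our main result shows that it is false, even if finitely many exceptions are allowed.

\begin{theorem}\label{main}
For each integer $n\geq 1$, there is a rational $\Q$-homology projective plane $S(n)$ such that
\begin{enumerate}
\item $S(n)$ has exactly three singular points, which are cyclic of types
$$\frac12(1,1),\qquad \frac14(1,1),\qquad \frac{1}{(4n+3)^2}\bigl(1,\,8(n+1)^2\bigr),$$
\item $K_{S(n)}$ is ample, with $K_{S(n)}^2=8n^2/(4n+3)^2$, and
\item $S(n)$ admits no cascade.
\end{enumerate}
\end{theorem}

Definition \ref{cascade} does not ask the exceptional curves over $S_{k-1}$ to come from those over $S_k$. To rule out a cascade, we therefore need to know \emph{all} smooth rational curves of self-intersection at most $-2$ on the minimal resolution $Y$ of $S(n)$. When $-K_Y$ is represented by an effective $\Q$-divisor, negative curves can be controlled by intersecting them with that divisor, as in the work of Hwang and Park (\cite[proofs of Theorems 1.2 and 1.5]{HP}). Here no such divisor exists, because $K_{S(n)}$ is ample. Instead we have $-K_Y\sim \Phi-T$, where $\Phi$ is a cycle of rational curves and $T$ is fixed pointwise by an involution acting trivially on $\Pic(Y)$. The involution forces every other negative smooth rational curve to meet $T$ at most twice, and this is enough to list the curves in question.

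It is stated in \cite[Section 1]{H} that Conjecture \ref{conj} would provide a $(-1)$-curve $E$ on the minimal resolution with $E.\D\leq 2$, where $\D$ is the reduced exceptional divisor. This property is the hypothesis of the main theorem of \cite{H}, and the surfaces $S(n)$ do have it. A second, independent construction shows that it also fails in general.

\begin{theorem}\label{three}
There are rational $\Q$-homology projective planes $S$ with singularities $E_8+\frac17(1,2)$, and others with singularities $A_8+\frac17(1,2)$, such that $K_S$ is ample, $K_S^2=\frac17$, and $E.\D\geq 3$ for every $(-1)$-curve $E$ on the minimal resolution of $S$.
\end{theorem}

Section \ref{prelim} contains the facts on $\Q$-homology projective planes and involutions that we need. In Section \ref{constr}, we construct $S(n)$ from an explicit elliptic surface. In Section \ref{curves}, we list the curves of self-intersection at most $-2$ and prove Theorem \ref{main}. Theorem \ref{three} is proved in Section \ref{exs}.

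All varieties are defined over $\C$. A curve and its strict transforms are usually denoted by the same letter.

\section{Preliminaries}\label{prelim}

This section fixes notation and proves two elementary lemmas.

\subsection{$\Q$-homology projective planes}\label{qhp}
Let $\pi\colon Y\to S$ be the minimal resolution of a rational $\Q$-homology projective plane, with reduced exceptional divisor $\D$. Then $\D$ is a simple normal crossing divisor with $\rho(Y)-1$ components. They are smooth rational curves of self-intersection at most $-2$. By \cite{Br}, each connected component of $\D$ is a chain, or consists of a central curve and three chains whose determinants $q_1,q_2,q_3$ satisfy
\begin{equation}\label{platonic}
\frac1{q_1}+\frac1{q_2}+\frac1{q_3}>1.
\end{equation}
Here the determinant of a chain is that of its negated intersection matrix. It is at least $l+1$ for a chain of $l$ curves.

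Conversely, take disjoint chains of smooth rational curves of self-intersection at most $-2$ on a smooth projective rational surface $Y$, with $\rho(Y)-1$ curves in total. By Artin's criterion (\cite{A}), they contract to the singular points of a rational $\Q$-homology projective plane. A chain with self-intersections $-n_1,\ldots,-n_l$ gives the singularity $\frac1q(1,q')$, where $q/q'=[n_1,\ldots,n_l]$ is the Hirzebruch--Jung continued fraction.

We write $\pi^*K_S=K_Y+\Delta$. The $\Q$-divisor $\Delta$ is effective, and the first curve of a chain as above has coefficient $1-(q'+1)/q$ in $\Delta$ (see \cite[Section 2]{HK}).

\begin{lemma}\label{basic}
With the above notation, the following hold.
\begin{enumerate}
\item If $\rho(Y)=10$, then some component of $\D$ has self-intersection at most $-3$.
\item Let $M\not\equiv 0$ be a nef divisor on $Y$ with $K_Y.M=0$. Then $-K_S$ is not ample. If moreover $\Delta.M>0$, then $K_S$ is ample.
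\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be an ample divisor on $S$, and write $K_S\equiv cH$.

(1) Otherwise $K_Y=\pi^*K_S$, so $c^2H^2=K_Y^2=0$. Then $K_Y\equiv0$, which is impossible on a rational surface.

(2) The Hodge index theorem gives $\pi^*H.M>0$. Both assertions now follow from $c\,\pi^*H.M=\Delta.M\geq0$.
\end{proof}

\subsection{Numerically trivial involutions}
An involution of a smooth surface is locally linearizable at its fixed points, so its fixed locus is smooth. In particular, two distinct curves that are fixed pointwise are disjoint.

\begin{lemma}\label{inv}
Let $\iota$ be an involution of a smooth projective surface $Y$ acting trivially on $\Pic(Y)$, and let $T$ be a curve fixed pointwise by $\iota$. Let $C\neq T$ be a smooth rational curve with $C^2<0$.
\begin{enumerate}
\item We have $\iota(C)=C$ and $T.C\leq2$.
\item Suppose that $T.C=2$, and let $A$ be an $\iota$-invariant curve disjoint from $T$. Then $A.C$ is even. If $A$ is fixed pointwise, then $A.C=0$.
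\end{enumerate}
\end{lemma}

\begin{proof}
Since $\iota(C).C=C^2<0$, we have $\iota(C)=C$. We may assume that $C$ meets $T$. Then $\iota$ is not the identity on $C\cong\PP^1$. So it has exactly two fixed points on $C$, and acts by $-1$ on the tangent lines of $C$ at these points. Hence $C$ meets $T$ transversally, in at most two points.

If $T.C=2$, then both fixed points lie on $T$. Thus $\iota$ acts freely on $A\cap C$. It preserves local intersection numbers, and (2) follows.
\end{proof}

\section{Construction of the surfaces $S(n)$}\label{constr}

In this section, we construct an elliptic surface $X$ with a numerically trivial involution, and obtain $S(n)$ from it by blowing up and contracting.

\subsection{The elliptic surface}
Let $x,y$ be affine coordinates on $\PP^1\times\PP^1$. Blow up the four points $(0,0)$, $(\infty,0)$, $(\infty,\infty)$, $(0,\infty)$, and call the exceptional curves $B_0,B_2,B_4,B_6$, respectively. Let $B_1,B_3,B_5,B_7$ be the strict transforms of $\{y=0\}$, $\{x=\infty\}$, $\{y=\infty\}$, $\{x=0\}$. Next, blow up
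\begin{itemize}
\item the point of $B_0$ on the strict transform of $\{y=x\}$,
\item the point of $B_4$ on the strict transform of $\{y=-x\}$, and
\item the points of $B_2$ and $B_6$ on the strict transform of $\{xy=1\}$.
\end{itemize}
The resulting surface $X$ has Picard number $10$. The curves $B_0,\ldots,B_7$ form a cycle of $(-2)$-curves, in this order, and
$$B:=B_0+\cdots+B_7\sim -K_X.$$
Since $B.B_i=0$ for all $i$, the divisor $B$ is nef and $B^2=0$.

Let $R$ be the exceptional curve over the chosen point of $B_0$. Let $R'$ and $P$ be the strict transforms of $\{y=x\}$ and $\{xy=1\}$. Then $R$ and $R'$ are $(-1)$-curves, meeting $B$ once, in $B_0$ and $B_4$, respectively. They meet each other transversally at a single point $z\notin B$. The curve $P$ is a $(-2)$-curve disjoint from $B$ and $R$, and $P.R'=2$.

The subspaces $\langle B,R\rangle$, $\langle B_1,\ldots,B_7\rangle$, $\langle P\rangle$ of $\Pic(X)_\Q$ are nondegenerate and pairwise orthogonal, of dimensions $2,7,1$. Therefore
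\begin{equation}\label{decomp}
\Pic(X)_\Q=\langle B,R\rangle\oplus\langle B_1,\ldots,B_7\rangle\oplus\langle P\rangle .
\end{equation}

\begin{lemma}\label{lattice}
Let $L$ be a divisor on $X$, and put $h=L.B$, $r=L.R$, $p=L.P$, and $b_i=L.B_i$.
\begin{enumerate}
\item If $b_0=\cdots=b_7=0$, then $L\equiv rB-\frac p2P$.
\item Let $0\leq j\leq7$. If $b_i=0$ for all $i\notin\{0,j\}$, then
$$L^2=h^2+2hr-\frac{j(8-j)}{8}\,b_j^2-\frac{p^2}{2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The first and third components of $L$ in \eqref{decomp} are $hR+(h+r)B$ and $-\frac p2P$. For the second component, use that the $j$-th diagonal entry of the inverse Cartan matrix of type $A_7$ is $j(8-j)/8$.
\end{proof}

\begin{lemma}\label{fib}
There is a morphism $f\colon X\to\PP^1$ with $f^*(\infty)=2B$ and $f(P)=0$, whose fiber $F$ through $z$ is an integral rational curve with a node at $z$ and no other singular point. The curve $F$ is disjoint from $B$ and $P$.
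\end{lemma}

\begin{proof}
Consider the Laurent polynomial
\begin{align*}
f&=\Bigl(\frac1x-\frac1y\Bigr)^2+(x+y)^2-2\Bigl(\frac xy+\frac yx\Bigr)\\
&=\Bigl(x-\frac1y\Bigr)^2+\Bigl(y-\frac1x\Bigr)^2+2\Bigl(xy-\frac1{xy}\Bigr).
\end{align*}
Its Newton polygon has vertices $(\pm2,0)$ and $(0,\pm2)$, so it has a pole of order two along every $B_i$.

At the chosen point of $B_0$, the functions $y$ and $y/x-1$ are local coordinates, and their ratio is $\xi:=1/x-1/y$. Hence the first expression shows that $f$ has no pole along $R$. The other three exceptional curves are treated in the same way, with $x+y$, $x-1/y$, and $y-1/x$ in place of $\xi$. Thus the polar divisor of $f$ on $X$ is $2B$. As $B^2=0$, the zero divisor is disjoint from $B$, so $f$ is a morphism. The second expression shows that $f(P)=0$.

The functions $y,\xi$ are local coordinates at $z$, and $x=y/(1+y\xi)$. This gives
$$f=-4+\xi^2+4y^2+(\text{terms of higher order}).$$
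So $F=f^*(-4)$ has a node at $z$ and is disjoint from $B$ and $P$. By Lemma \ref{lattice}(1), every component $L$ of $F$ satisfies $L\equiv(L.R)B$. In particular $L.R>0$, and distinct components of $F$ are disjoint. Both branches at $z$ therefore lie on one component $L$, and $L.R\geq2=F.R$. Hence $F=L$ is integral. Its arithmetic genus is one, so it is rational and $z$ is its only singular point.
\end{proof}

\subsection{Blow-ups and contractions}
Let $Y_0\to X$ be the blow-up at $z$, with exceptional curve $T$. Let $Y_1\to Y_0$ be the blow-up at $B_0\cap B_1$, with exceptional curve $E_1$. For $n\geq2$, let $Y_n\to Y_{n-1}$ be the blow-up at $B_0\cap E_{n-1}$, with exceptional curve $E_n$. Then $\rho(Y_n)=n+11$.

On every $Y_n$, the curves $F,R,R',P$ are smooth and rational, with $F^2=-4$ and $R^2=R'^2=P^2=-2$. The curve $F$ is disjoint from the other three. For $n\geq1$, we have
$$B_0^2=-n-2,\qquad B_1^2=-3,\qquad E_n^2=-1,$$
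while $B_2,\ldots,B_7,E_1,\ldots,E_{n-1}$ are $(-2)$-curves. The dual graph is as follows, where a double edge means intersection number two.

\begin{center}
\begin{tikzpicture}[x=1.25cm,y=0.85cm]
\node (b0) at (0,0) {$B_0$};
\node (r) at (1.5,0) {$R$};
\node (t) at (3,0) {$T$};
\node (rr) at (4.5,0) {$R'$};
\node (b4) at (6,0) {$B_4$};
\node (f) at (3,1.2) {$F$};
\node (p) at (4.5,1.2) {$P$};
\node (b7) at (0,2.2) {$B_7$};
\node (b6) at (3,2.2) {$B_6$};
\node (b5) at (6,2.2) {$B_5$};
\node (en) at (0,-1.3) {$E_n$};
\node (d) at (1.2,-1.3) {$\cdots$};
\node (e1) at (2.4,-1.3) {$E_1$};
\node (b1) at (3.6,-1.3) {$B_1$};
\node (b2) at (4.8,-1.3) {$B_2$};
\node (b3) at (6,-1.3) {$B_3$};
\draw (b0)--(r)--(t)--(rr)--(b4)--(b5)--(b6)--(b7)--(b0);
\draw (b0)--(en)--(d)--(e1)--(b1)--(b2)--(b3)--(b4);
\draw[double] (t)--(f);
\draw[double] (rr)--(p);
\end{tikzpicture}
\end{center}

For $n\geq0$, let $\sigma\colon Y_n\to X$ be the composition of the blow-ups, and put
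$$\Phi=\sum_{i=0}^7B_i+\sum_{i=1}^nE_i,\qquad M=\sigma^*B.$$
Then $\Phi$ is a cycle of smooth rational curves disjoint from $T$. The divisor $M$ is nef, with $M^2=K_{Y_n}.M=0$ and $M.R=1$. We have
\begin{equation}\label{pull}
\sigma^*B_0=B_0+\sum_{i=1}^n iE_i,\qquad \sigma^*B_1=B_1+\sum_{i=1}^nE_i .
\end{equation}
All centers other than $z$ are nodes of the cycle, and $F\sim2M-2T$. It follows that
\begin{equation}\label{can}
-K_{Y_n}\sim\Phi-T,\qquad -2K_{Y_n}\sim F-2\sum_{i=1}^n iE_i .
\end{equation}

\begin{lemma}\label{iota}
The map $\iota(x,y)=(-x,-y)$ induces an involution of $Y_n$ acting trivially on $\Pic(Y_n)$. It fixes $T,B_0,B_2,B_4,B_6$ pointwise, and it fixes no $E_i$ pointwise.
\end{lemma}

\begin{proof}
The differential of $\iota$ is $-\mathrm{id}$ at each of the first four centers, so $B_0,B_2,B_4,B_6$ are fixed pointwise. Near $z$, we have $\iota(y,\xi)=(-y,-\xi)$, so $T$ is fixed pointwise as well. Every remaining center lies on one of $B_0,B_2,B_4,B_6$. Thus all centers are fixed points. Since $\iota$ acts trivially on $\Pic(\PP^1\times\PP^1)$, it lifts to $Y_n$ and acts trivially on $\Pic(Y_n)$. Finally, $E_i$ meets $B_0$ on $Y_i$, so it cannot be fixed pointwise.
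\end{proof}

For $n\geq1$, consider the three disjoint chains
$$P;\qquad F;\qquad R,\ B_0,\ B_7,\ B_6,\ \ldots,\ B_1,\ E_1,\ \ldots,\ E_{n-1}.$$
They contain $n+10=\rho(Y_n)-1$ curves. Their contraction $\pi\colon Y_n\to S(n)$ is therefore the minimal resolution of a rational $\Q$-homology projective plane.

\begin{proposition}\label{ample}
The surface $S(n)$ satisfies \textup{(1)} and \textup{(2)} of Theorem \ref{main}.
\end{proposition}

\begin{proof}
Write $2^{k}$ for a string of $k$ twos. The third chain is $[2,n+2,2^{6},3,2^{n-1}]$. The determinant of $[2^{k},3,2^{n-1}]$ is $2n+1+k(n+1)$. Hence the third chain equals $q/q'$, where
\begin{align*}
q'&=(n+2)(8n+7)-(7n+6)=8(n+1)^2,\\
q&=2q'-(8n+7)=(4n+3)^2.
\end{align*}
This proves (1).

The only $\pi$-exceptional curve on which $M$ has nonzero degree is $R$. Thus
$$K_{S(n)}.\pi_*M=\Delta.M=1-\frac{q'+1}{q}=\frac{8n(n+1)}{q}>0,$$
and $K_{S(n)}$ is ample by Lemma \ref{basic}(2). For the same reason, $(\pi_*M)^2=M^2+q'/q=q'/q$. As $S(n)$ has Picard number one,
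\[
K_{S(n)}^2=\frac{(K_{S(n)}.\pi_*M)^2}{(\pi_*M)^2}=\frac{8n^2}{(4n+3)^2}.\qedhere
\]
\end{proof}

\begin{remark}\label{coble}
By \eqref{can}, we have $-2K_{Y_0}\sim F$, and $Y_0$ is a Coble surface (\cite{DZ}). Its configuration of $(-2)$-curves is the one called type I in Kond\=o's classifications of Enriques and Coble surfaces with finite automorphism group (\cite{Kon1}, \cite{Kon2}). The involution $\iota$ is a counterpart of the numerically trivial involutions of Enriques surfaces studied by Mukai and Namikawa (\cite{MN}). No result of these papers is needed below. Producing a series of $\Q$-homology projective planes by repeated blow-ups at a node is a device used in \cite{HK}.
\end{remark}

\section{Negative curves and nonexistence of cascades}\label{curves}

In this section, we finish the proof of Theorem \ref{main}. The key step is the following list.

\begin{proposition}\label{list}
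Let $n\geq0$. The smooth rational curves on $Y_n$ of self-intersection at most $-2$ are
$$B_0,\ldots,B_7,\qquad E_1,\ldots,E_{n-1},\qquad F,\ R,\ R',\ P,$$
and at most one further curve $P'$. If $P'$ exists, then $P'^2=-2$, $P'.P=2$, and $P'.R\geq2$.
\end{proposition}

\begin{proof}
Let $C$ be such a curve, not contained in $\Phi$. Then $C\neq T$, so $L:=\sigma(C)$ is a curve on $X$. We use the notation $h,r,p,b_i$ of Lemma \ref{lattice} for $L$. Adjunction gives $K_{Y_n}.C\geq0$. By \eqref{can} and Lemmas \ref{inv}(1) and \ref{iota},
$$0\leq\Phi.C\leq T.C\leq2 .$$

\smallskip\noindent\emph{Case 1: $\Phi.C=0$.}
Here $L$ is disjoint from $B$, so it lies in a fiber of $f$. If $z\in L$, then $C=F$. Otherwise $L^2=C^2$ and $K_X.L=0$, so $L^2=-2$. By Lemma \ref{lattice}(1), we get $L\equiv rB\pm P$.

If the sign is positive, then $L.P<0$ and $C=P$. If it is negative, then $C.P=2$ and $C.R=C.R'+2\geq2$. Two curves of the latter kind have intersection number $-2$, so there is at most one.

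\smallskip\noindent\emph{Case 2: $\Phi.C=T.C=1$.}
Here $K_{Y_n}.C=0$, so $C^2=-2$. The unique point of $C\cap\Phi$ is fixed by $\iota$ and is a smooth point of $\Phi$. The nodes of $\Phi$ are also fixed. So the component of $\Phi$ meeting $C$ contains three fixed points, and is fixed pointwise. By Lemma \ref{iota}, it is one of the curves $B_j$.

Consequently $L$ is a $(-1)$-curve through $z$, with $h=b_j=1$ and $b_i=0$ for $i\neq j$. Suppose that $C\neq R$. Then $r\geq1$. Also $0\leq p\leq2$, because $P$ lies in a fiber of $f$ and $L$ has degree two over $\PP^1$. Lemma \ref{lattice}(2) gives
$$-1=1+2r-\frac{j(8-j)}8-\frac{p^2}2\geq 1+2-2-2=-1 .$$
Hence $r=1$, $j=4$, and $p=2$. These are the intersection numbers of $R'$, so $L\equiv R'$ by \eqref{decomp}. Since $R'^2<0$, we conclude that $C=R'$.

\smallskip\noindent\emph{Case 3: $\Phi.C>0$ and $T.C=2$.}
Apply Lemma \ref{inv}(2) to $P$ and to the components of $\Phi$. It shows that $p$ is even. It also shows that $C$ meets exactly one component of $\Phi$, with intersection number two, and that this component is not one of $B_0,B_2,B_4,B_6$.

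Therefore there is an odd $j$ such that $b_j=2$ and $b_i=0$ for all $i\notin\{0,j\}$. Indeed, this is clear if $C$ meets $B_j$, and if $C$ meets some $E_k$, it holds with $j=1$ by \eqref{pull}. Now
$$L^2=h^2+2hr-\frac{j(8-j)}2-\frac{p^2}2$$
is not an integer. So this case does not occur.
\end{proof}

We can now determine every possible step of a cascade starting from $Y_n$.

\begin{proposition}\label{step}
Let $n\geq0$, and let $\phi\colon Y_n\to Z$ be the contraction of a $(-1)$-curve $\Gamma$. If $Z$ is the minimal resolution of a $\Q$-homology projective plane, then $n\geq1$ and $\Gamma=E_n$, so that $Z=Y_{n-1}$.
\end{proposition}

\begin{proof}
Suppose that $n=0$ or $\Gamma\neq E_n$. Then $\Gamma$ is not a component of $\Phi$, and \eqref{can} gives
$$F.\Gamma=2+2\sum_{i=1}^n i\,E_i.\Gamma\geq2 .$$
So $\phi(F)$ is singular.

Let $\mathcal N$ be the set of strict transforms on $Y_n$ of the exceptional curves of the given minimal resolution. It has $\rho(Z)-1=n+9$ elements. Intersection numbers of curves do not decrease under $\phi$. Hence:
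\begin{enumerate}
\item[(a)] each member of $\mathcal N$ appears in Proposition \ref{list}, and $F\notin\mathcal N$;
\item[(b)] two distinct members of $\mathcal N$ have intersection number at most one;
\item[(c)] every $(-2)$-curve in $\mathcal N$ is disjoint from $\Gamma$.
\end{enumerate}

If $n=0$, then by (a) and (c) all the exceptional curves on $Z$ are $(-2)$-curves. This contradicts Lemma \ref{basic}(1). So let $n\geq1$.

In the sequence $R,P',P,R'$, consecutive curves have intersection number at least two. By (b), the set $\mathcal N$ contains at most two of these curves. Apart from them, it can contain only the $n+7$ components of $\Phi-E_n$. Thus $\mathcal N$ consists of all components of $\Phi-E_n$ and one of the pairs
$$\{R,P\},\qquad \{R,R'\},\qquad \{P',R'\}.$$

Suppose that $R'\in\mathcal N$. Then $\phi(B_4)$ is a central curve as in Subsection \ref{qhp}. Its three branches contain the images of $R'$, of $B_3,B_2,B_1$, and of $B_5,B_6,B_7,B_0$, respectively. Their determinants are at least $2$, $4$, and $5$. This contradicts \eqref{platonic}.

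It follows that $R,P\in\mathcal N$. By (c), the curve $\Gamma$ is disjoint from $R,P,B_2,\ldots,B_7$. In particular $\Gamma\neq T$, so $L:=\sigma(\Gamma)$ is a curve. Let $t$ be its multiplicity at $z$, and let $m_i$ be the multiplicity of its strict transform at the center of $Y_i\to Y_{i-1}$. In the notation of Lemma \ref{lattice},
$$r=t,\qquad p=0,\qquad b_2=\cdots=b_7=0,\qquad h=b_0+b_1,\qquad b_1\geq0 .$$
The inequalities $\Gamma.B_0\geq0$ and $\Gamma.F\geq0$ say that $b_0\geq\sum m_i$ and $h\geq t$. Therefore
\begin{align*}
\Gamma^2&=h^2+2ht-\tfrac78b_1^2-t^2-\sum m_i^2\\
&\geq\Bigl(b_0^2-\sum m_i^2\Bigr)+\tfrac18b_1^2+t(2h-t)\geq0 .
\end{align*}
This contradicts $\Gamma^2=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{ample}, only (3) remains. Suppose that $S(n)$ admits a cascade $S'_t\to\cdots\to S'_0$. Then $S'_t=Y_n$. Applying Proposition \ref{step} repeatedly, we find that $t\leq n$ and $S'_0=Y_{n-t}$. This surface carries the nef divisor $M\not\equiv0$ with $K_{Y_{n-t}}.M=0$. By Lemma \ref{basic}(2), the divisor $-K_{S_0}$ is not ample, a contradiction.
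\end{proof}

\begin{remark}\label{enriques}
Contracting $P$, $F$, and the chain $R,B_0,B_7,\ldots,B_2$ on $Y_0$ gives a $\Q$-homology projective plane with singularities $A_1+\frac14(1,1)+A_8$. Its canonical divisor is numerically trivial by \eqref{can}. Thus the sequence $Y_n\to\cdots\to Y_0$ meets every requirement of Definition \ref{cascade} except the last one. It ends at a log Enriques surface and cannot be continued.
\end{remark}

\section{Examples with $E.\D\geq3$ for every $(-1)$-curve}\label{exs}

In this section, we prove Theorem \ref{three}. We first reduce it to the existence of a singular curve on a del Pezzo surface of degree one.

Let $V\subset\PP(1,1,2,3)$ be a sextic surface $y^2=g(s,t,x)$, where $s,t,x,y$ have weights $1,1,2,3$ and $x^3$ occurs in $g$. Assume that $V$ has exactly one singular point, of type $E_8$ or $A_8$. Then $V$ is a Gorenstein del Pezzo surface of degree one, and its anticanonical ring is its homogeneous coordinate ring (see \cite[Chapter 8]{Do}). Its minimal resolution is rational of Picard number $9$. Hence $\Pic(V)$ is free of rank one, and it is generated by $K_V$ because $K_V^2=1$.

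\begin{proposition}\label{crit}
Let $C\subset V$ be the divisor $y=u(s,t,x)$, where $u$ is a form of degree three. Suppose that $C$ lies in the smooth locus of $V$ and has multiplicity three at a point $o$. Suppose also that the strict transform of $C$ under the blow-up at $o$ is singular at a point $o'$ of the exceptional curve. Then there is a rational $\Q$-homology projective plane $S$ such that
\begin{enumerate}
\item the singularities of $S$ are that of $V$ and one point of type $\frac17(1,2)$,
\item $K_S$ is ample and $K_S^2=\frac17$, and
\item $E.\D\geq3$ for every $(-1)$-curve $E$ on the minimal resolution of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
The components of $C$ are Cartier divisors. If $C$ were not integral, $y-u$ would therefore be a product of forms of degree at most two. Such forms do not involve $y$, so $C$ is integral. It has $C^2=9$ and arithmetic genus four.

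Let $Y$ be obtained from the minimal resolution of $V$ by blowing up $o$ and then $o'$. Denote the two new curves by $A$ and $G$, in this order. The first blow-up lowers the arithmetic genus of $C$ to one. So $o'$ is a double point, and $C$ becomes smooth and rational on $Y$. We have $\rho(Y)=11$ and
$$C^2=-4,\quad A^2=-2,\quad G^2=-1,\quad A.C=1,\quad A.G=1,\quad C.G=2 .$$

Contract $A$, $C$, and the eight curves over the singular point of $V$. This gives a rational $\Q$-homology projective plane $S$ satisfying (1), with $\Delta=\frac27A+\frac47C$. Hence
$$(K_Y+\Delta).G=-1+\tfrac27+\tfrac87>0,\qquad K_S^2=K_Y^2+K_Y.\Delta=-1+\tfrac87=\tfrac17 .$$
Since $S$ has Picard number one, (2) follows.

The multiplicities of $C$ at $o$ and $o'$ give
$$-3K_Y\sim C-G .$$
So every $(-1)$-curve $E\neq G$ satisfies $E.\D\geq E.C=3+E.G\geq3$. As $G.\D=3$, this proves (3).
\end{proof}

In the two examples below, $o$ is the point $(s,t,x,y)=(0,1,0,1)$, and $u(o)=1$. In the chart $t=1$, the functions $x,s$ are local coordinates at $o$, and $g-u^2$ is a local equation of $C$. It will have the form
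$$g-u^2=w_3(x,s)+w_4(x,s)+\cdots,\qquad w_3\neq0,$$
where $w_i$ is homogeneous of ordinary degree $i$. Substitute $x=s(a+\eta)$ and divide by $s^3$. This shows that the strict transform of $C$ is singular at $s=\eta=0$ provided that
\begin{equation}\label{sing}
w_3(a,1)=\frac{\partial w_3}{\partial x}(a,1)=w_4(a,1)=0 .
\end{equation}

\begin{example}\label{E8}
Let $a$ be a root of $8a^3+44a^2+48a+15$. Then $a\neq0,-\frac34,-\frac12$. Put
$$\lambda=-\frac{4a+3}{3a^2}\neq0,\qquad v=\frac{a^2}3+a+\frac12,$$
and
\begin{align*}
g&=\lambda x^3+(xt+t^3)^2+2st^5,\\
u&=t^3+xt+st^2-xs-\tfrac12s^2t+vs^3 .
\end{align*}
The surface $V$ is smooth where $t\neq0$, since $\partial g/\partial s=2t^5$. Its only singular point is $(1,0,0,0)$. There the equation is $y^2=\lambda x^3+2t^5$ up to terms of higher weight, so the singularity is of type $E_8$. Expanding $g-u^2$ at $t=1$, we obtain
\begin{align*}
w_3&=\lambda x^3+2x^2s+3xs^2+(1-2v)s^3,\\
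w_4&=-s^2\bigl(x+\tfrac12s\bigr)^2-2v(x+s)s^3 .
\end{align*}
The first two equations of \eqref{sing} hold by the choice of $\lambda$ and $v$, and
$$-12\,w_4(a,1)=8a^3+44a^2+48a+15=0 .$$
If $v$ were zero, then $w_4(a,1)=0$ would force $a=-\frac12$. So $v\neq0$, which means that $C$ avoids the singular point of $V$.
\end{example}

\begin{example}\label{A8}
Let $\tau$ be a root of
$$\psi(\tau)=\tau^4+6\tau^3+12\tau^2-6\tau+3,$$
which is irreducible over $\Q$ by Eisenstein's criterion. Put
$$a=\frac{\tau+3}4,\quad k=\frac{\tau^2+4\tau+1}{6\tau},\quad \lambda=1+3k^2,\quad v=-\frac{\tau^4-6\tau^2+24\tau-3}{16\tau}.$$
We have $6\tau(k-1)=(\tau-1)^2$ and $12\tau^2\lambda=\tau^4+8\tau^3+30\tau^2+8\tau+1$. So the irreducibility of $\psi$ shows that $k\neq1$, $\lambda\neq0$, and $v\neq0$. Let $g$ and $u$ be the forms of degrees six and three whose restrictions to $t=1$ are
\begin{align*}
g&=\lambda(1+2x)^3-3\bigl(k+(3k-1)x+s(1+2x)\bigr)^2,\\
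u&=1+u_1+u_2+\tfrac12\lambda vs^3,
\end{align*}
where $u_1=3(1+k)x-3ks$ and $u_2=(3\lambda-6k)xs-\frac32\lambda s^2$.

In the coordinates $x'=t^2+2x$ and $s'=s+\frac{3k-1}2t$, we have
$$g=\lambda x'^3-3\bigl(x's'+\tfrac{1-k}2t^3\bigr)^2 .$$
After rescaling, $V$ is thus the surface $y^2=x'^3+(x's'+t^3)^2$. Its only singular point is $(1,0,0,0)$. With $s'=1$ and $\zeta=x'+t^3$, the local equation is $y^2-\zeta^2=(\zeta-t^3)^3$, so the singularity is of type $A_8$. The curve $C$ avoids it because $\lambda v\neq0$.

Expanding $g-u^2$, we obtain
\begin{align*}
w_3&=\lambda\bigl(8x^3-6(1+3k)x^2s+3(9k-1)xs^2-(9k+v)s^3\bigr),\\
w_4&=-12x^2s^2-u_2^2-\lambda v\,u_1s^3 .
\end{align*}
The first two equations of \eqref{sing} hold by the choice of $k$ and $v$. For the third, we compute
\begin{align*}
12a^2+u_2(a,1)^2&=\lambda\,\frac{3(\tau^3+\tau^2-7\tau+1)^2+36\tau^2(\tau+1)^2}{64\tau^2},\\
u_1(a,1)&=\frac{\tau^3+9\tau^2+15\tau-1}{8\tau}.
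\end{align*}
Therefore
$$w_4(a,1)=\frac{\lambda(\tau-1)^3\psi(\tau)}{128\tau^2}=0 .$$
\end{example}

\begin{proof}[Proof of Theorem \ref{three}]
Apply Proposition \ref{crit} to Examples \ref{E8} and \ref{A8}.
\end{proof}

Remark \ref{enriques} suggests a weaker form of Conjecture \ref{conj}, which we do not settle.

\begin{question}
Does Conjecture \ref{conj} hold if $-K_{S_0}$ is only required to be nef in Definition \ref{cascade}?
\end{question}

\begin{remark}
The surfaces of Theorem \ref{three} are natural test cases. In the notation of Proposition \ref{crit}, every $(-1)$-curve on $Y$ meets $C$ at least twice. By Lemma \ref{basic}(1), even one step of a cascade would require a smooth rational curve on $Y$, other than $C$, of self-intersection at most $-3$. We have not determined whether such a curve exists.
\end{remark}

\end{document}
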